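\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem*{Def*}{Definition}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ii}{\textup{i}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title{Infinite-gap solutions of the Sine-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Kozel--Kotlyarov construction of real finite-gap solutions of $u_{tt}-u_{xx}+\sin u=0$ to infinitely many branch points $E_j$. The points are separated in the hyperbolic metric of $\C\setminus[0,\infty)$, and finitely many of them may be negative. We prove that the $N$-gap solutions with independent uniform phases converge in mean square as $N\to\infty$ if and only if $\sum(\arg E_j)^2<\infty$. For almost all phases the limit is a global solution which is not finite-gap and which, up to a linear function, is almost periodic in the sense of Besicovitch. No periodicity, smallness or Blaschke condition is imposed.
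\end{abstract}

\maketitle

\section{Introduction}

V.A.~Kozel and V.P.~Kotlyarov \cite{KK}, \cite{K} constructed real solutions of the equation
\be\label{SG}
u_{tt}-u_{xx}+\sin u=0
\ee
from the theta function of a hyperelliptic curve $w^2=zP(z)$, $\deg P=2N$. The real solutions belonging to one curve fill finitely many tori \cite{Ch}, \cite{DN}, \cite{EF}. Their topological charge was found by P.G.~Grinevich and S.P.~Novikov \cite{GN}, and the sharp bound for $u_x+u_t$ by O.C.~Wright \cite{W}.

Curves of infinite genus have been studied mainly in two situations. For periodic problems, see H.P.~McKean \cite{McK}, M.U.~Schmidt \cite{Sch} and S.~Klein \cite{Kl}, the branch points cluster around a prescribed lattice. Without periodicity there is a theory for self-adjoint Lax operators, due to I.~Egorova \cite{Eg} and to M.~Sodin and P.~Yuditskii \cite{SY}, with recent developments in \cite{BDGL}, \cite{FLLZ}, \cite{LL}. It rests on conditions such as the Widom condition, which is a summability condition of first order. The Lax operator of \eqref{SG} is not self-adjoint. For operators of this kind, the theory of soliton gases \cite{ET}, \cite{TW} considers finite-gap solutions with random phases and studies the limits of their frequencies and averaged densities. We know of no criterion for the convergence of the solutions themselves. In this paper we give one.

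Our data are an infinite sequence of pairs $E_j,E_j'$ of distinct points. The first $m\ge0$ pairs are negative:
$$
E_j=-s_j^2,\quad E_j'=-s_j'^2,\qquad 0<s_1<s_1'<\dots<s_m<s_m'.
$$
For $j>m$ we have $\im E_j>0$ and $E_j'=\overline{E_j}$. Put
$$
\theta_j=\arg E_j\in(0,\pi],\qquad \la_j=\sqrt{E_j}=r_je^{\ii\theta_j/2},\qquad P_N(z)=\prod_{j\le N}(z-E_j)(z-E_j').
$$
Let $\Lambda_N$ be the set of zeros of $P_N(\la^2)$ in the upper half plane $\C_+$, and let $\Lambda=\bigcup\Lambda_N$. Throughout the paper we assume that, for some $\delta\in(0,1]$,
\be\label{sep}
|a-a'|\ge\delta\im a\qquad\text{for all distinct }a,a'\in\Lambda .
\ee
The main result, Theorem \ref{main}, says that the $N$-gap solutions with independent uniform phases converge if and only if
\be\label{l2}
\sum_j\theta_j^2<\infty ,
\ee
and it describes the limit. A single pair $e^{\pm\ii\theta}$ gives a pendulum of amplitude $\theta$. So this is a nonlinear version of the classical criterion for the convergence of the random series $\sum\theta_j\sin\al_j$.

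Condition \eqref{l2} admits $\la_j=j+\ii$. It also admits the points
\be\label{ex}
\exp\big(2^{-n}(k+\ii)\big),\qquad n\ge1,\quad 0\le k<2^n,
\ee
taken as the $E_j$. These accumulate on a whole interval, $\Lambda$ violates the Blaschke condition, and the sharp bound $\sum_{a\in\Lambda_N}\im a$ of \cite{W} tends to infinity. The limit solution is nevertheless smooth for almost all phases.

We use several known ideas. The Riemann--Hilbert problem of Section 2 is a standard model problem \cite{DIKZ}, \cite{KiK}, \cite{KS}. Abelian differentials appear as averages over the phases in \cite{FFM}, and their Dirichlet energy is used in \cite{BT}. The trace of a product of two spectral projectors is studied as a bidifferential in \cite{BG}, \cite{D}. The new steps are a fourth moment bound which does not depend on the genus (Section 4) and a uniqueness theorem for the limiting problem (Section 5).

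\section{Finite-gap solutions and their phases}

Fix $\kappa\in[0,1]$ such that the numbers $r_je^{-\kappa\theta_j/2}$ are distinct. This excludes only countably many values. The arcs
$$
\Gamma_j=\{r_j\exp(\kappa(|\phi|-\theta_j/2)+\ii\phi):\ |\phi|\le\theta_j/2\}
$$
join $\bar\la_j$ to $\la_j$. They are disjoint, and stay so when prolonged to $|\phi|\le\pi/2$. We call the segments $\pm[\ii s_j,\ii s_j']$, $j\le m$, the \emph{bands}. For $N>m$ let $\Sigma_N$ consist of the bands and the arcs $\pm\Gamma_j$, $j\le N$, all oriented upwards. Put $\Sigma=\bigcup\Sigma_N$. By \eqref{sep}, a compact subset of $\C_+$ meets only finitely many arcs.

Let $\s_1,\s_2,\s_3$ be the Pauli matrices. Fix signs $\epsilon_1,\dots,\epsilon_m$. Given real phases $\al=(\al_1,\al_2,\dots)$, put
$$
J=\begin{cases}
e^{\ii\al_j\s_3}\,\ii\s_1&\text{on }\Gamma_j,\ j>m,\\
e^{\ii\al_j\s_3}&\text{on }\Gamma_j,\ j\le m,\\
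\ii\epsilon_j\s_1&\text{on }\pm[\ii s_j,\ii s_j'],
\end{cases}
\qquad J(-\la)=J(\la)^T .
$$
We seek a matrix $Y=Y_N(\la;\al)$, holomorphic off $\Sigma_N$, such that
\be\label{RH}
Y_+=Y_-J,\qquad Y(\infty)=I,\qquad Y=O(|\la-a|^{-1/4})\ \text{ near }a\in\pm\Lambda_N .
\ee
Here $Y_+$ is the boundary value from the left. We often omit the index $N$.

\begin{lem}\label{exist}
Problem \eqref{RH} has a unique solution. It is real analytic in $\al$, $\det Y=1$, and
\be\label{sym}
Y(\bar\la)^*=Y(\la)^{-1},\qquad Y(-\la)=\s_2Y(\la)\s_2,\qquad Y(\la;-\al)=\s_1Y(\la;\al)\s_1 .
\ee
\end{lem}

\begin{proof}
The product of the jumps around a branch point $a$ is an off-diagonal matrix in $SU(2)$, so its eigenvalues are $\pm\ii$. Hence there is a local solution $Z=(\la-a)^{\s_3/4}C$, where $C$ is unimodular, constant in each sector and locally analytic in $\al$. A row vector $f$ has the jumps and the growth in \eqref{RH} near $a$ exactly when $fZ^{-1}$ is holomorphic. Such vectors are therefore the sections of a holomorphic bundle on the sphere with trivial determinant. By the Birkhoff--Grothendieck theorem, the bundle is trivial unless some section $f\ne0$ vanishes at $\infty$.

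For such a section the function $f(\la)f(\bar\la)^*$ has no jumps, because $J(\bar\la)=J(\la)$ is unitary. Its singularities are removable and it vanishes at $\infty$. So it is zero, whence $f=0$ on $\R$ and then everywhere. Thus the bundle is trivial. The trivialization $Y$ depends analytically on parameters, in the sense that $YZ^{-1}$ is analytic in $(\la,\al)$ near $a$. Liouville's theorem gives $\det Y=1$ and uniqueness, and uniqueness gives \eqref{sym}.
\end{proof}

By \eqref{sym}, $Y(0)$ lies in $SU(2)$ and commutes with $\s_2$, and it equals $\pm I$ at $\al=0$. Hence
\be\label{defu}
Y_N(0;\al)=\pm\exp\big(-\ii u_N(\al)\s_2/2\big),
\ee
where $u_N$ is a smooth, real and odd function on $\R^N$. It has the form $u_N=\nu^N\cdot\al+v_N(\al)$, with $\nu^N\in\mathbb Z^N$ and $v_N$ of period $2\pi$ in each variable. Put
$$
\Pi=Y\s_3Y^{-1}=\Pi_1\s_1+\Pi_2\s_2+\Pi_3\s_3 .
$$
Then $\Pi^2=I$, $\Pi(\bar\la)=\Pi(\la)^*$ and $\Pi(0)=\s_3\cos u_N+\s_1\sin u_N$. The functions $\Pi_1,\Pi_3$ are even in $\la$, and $\Pi_2$ is odd. The matrix $\Pi$ changes sign across the bands and across $\pm\Gamma_j$ for $j>m$, and it has no other jumps. So $\sqrt{P_N(\la^2)}\,\Pi$ is a polynomial.

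\begin{lem}
Let $\partial_j=\partial/\partial\al_j$ and $D_j=(\partial_jY)Y^{-1}$, $j\le N$. Then
\be\label{D}
D_j(\la)=\frac1{2\pi}\int_{\Gamma_j}\left(\frac{\Pi_-(s)}{s-\la}+\frac{\s_2\Pi_-(s)\s_2}{s+\la}\right)ds,\qquad
\partial_ju_N=\frac{2\ii}{\pi}\int_{\Gamma_j}\Pi_{2,-}(s)\frac{ds}{s}.
\ee
\end{lem}

\begin{proof}
Differentiating \eqref{RH}, we find that $D_j$ has the additive jump $\ii\Pi_-$ on $\Gamma_j$, the jump $\ii\Pi_+$ on $-\Gamma_j$, and no others. It is $O(|\la-a|^{-1/2})$ at the branch points and vanishes at $\infty$. So it is the Cauchy integral of its jumps. The second formula is the first one at $\la=0$.
\end{proof}

\section{Mean values and Abelian integrals}

Give $\Omega=[-\pi,\pi]^{\mathbb N}$ the product of the uniform probability measures. We write $\av{\cdot}$ for the mean over $\Omega$ and $|\cdot|$ for the Hilbert--Schmidt norm of a matrix, and put $\|f\|=\av{|f|^2}^{1/2}$. Periodic functions of $\al$ are regarded as functions on the torus $\mathbb T^\infty$. Note that $|Y^{-1}|=|Y|$, and that $|Y|$ and $|\Pi|$ have no jumps.

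\begin{Def*}
A function $w$ is \emph{admissible} if $w(\la)\sqrt{P_N(\la^2)}$ is an even rational function with real coefficients and no poles on $\Sigma_N$, the residues of $w$ vanish, and $\int_{\Gamma_j}w_-\,d\la=0$ for all $j\le N$.
\end{Def*}

Let $\mathcal R_+$ be the part of the compact Riemann surface of $\sqrt{P_N(\la^2)}$ lying over the closed upper half plane.

\begin{lem}\label{prim}
An admissible $w$ has a unique odd primitive $W$ on $\C\setminus\Sigma_N$, and $W(\bar\la)=\overline{W(\la)}$. On $\Gamma_j$ the sum $W_++W_-$ (for $j>m$) or the difference $W_+-W_-$ (for $j\le m$) is a real constant. On the bands $W_++W_-=0$. The function equal to $\pm\im W$ on the two sheets is harmonic on $\mathcal R_+$ away from the poles. It vanishes on $\partial\mathcal R_+$ and at the branch points.
\end{lem}

\begin{proof}
Each component of $\C\setminus\Sigma_N$ is invariant under $\la\mapsto-\la$ and $\la\mapsto\bar\la$. Its homology is generated by loops around the arcs $\pm\Gamma_j$, $j>m$, and by a loop invariant under $\la\mapsto-\la$. The periods of $w\,d\la$ vanish on the former by assumption, and on the latter by evenness. So there is exactly one odd primitive, and uniqueness gives its reflection symmetry.

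The combinations in the statement have zero derivative. On $\Gamma_j$ they are real, because $\Gamma_j$ meets $\R$. The period condition says that $\im W_-(\la_j)=0$. On a band the symmetries give $W_++W_-=2\ii\im W_-$, which vanishes at the end point $\la_j$. The remaining assertions follow from these jump relations.
\end{proof}

The mean of $\partial_jf$ is zero for every periodic $f$. We apply this twice. Write $Y=I+Y^{(1)}/\la+\cdots$ at infinity. By \eqref{D},
\be\label{Y1}
\partial_jY^{(1)}=-\frac1\pi\int_{\Gamma_j}(\Pi_1\s_1+\Pi_3\s_3)_-\,ds,\qquad \partial_j(Y^{-1}Y')=Y^{-1}D_j'Y,
\ee
where the prime denotes $d/d\la$. The first formula shows that $\av{\Pi_3}$ is admissible. The second gives $\partial_j\tr(\s_3Y^{-1}Y')=\tr(\Pi D_j')$. Hence, for $\mu\notin\Sigma_N$, the even function
\be\label{w}
w_\mu(\la)=\av{\frac{\tr\Pi(\la)\Pi(\mu)}{(\la-\mu)^2}+\frac{\tr\Pi(-\la)\Pi(\mu)}{(\la+\mu)^2}}
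\ee
has zero integral over every $\Gamma_j$. Since $\tr\Pi(\la)\Pi(\mu)=2+O((\la-\mu)^2)$, the two terms have the principal parts $2(\la\mp\mu)^{-2}$. In particular $w_0$ is admissible. Define odd functions $p=p_N$ and $q=q_N$ by $p'=\av{\Pi_3}$ and $q'=w_0/4$. Then
\be\label{pq}
\begin{aligned}
p&=\la+O(\la^{-1}),& q&=-\av{\cos u_N}\la^{-1}+O(\la^{-3}),&&\la\to\infty,\\
p&=\av{\cos u_N}\la+O(\la^3),\quad& q&=-\la^{-1}+O(\la),&&\la\to0 .
\end{aligned}
\ee
Let $k_j^N$ be the value on $\Gamma_j$ of $-(p_++p_-)$ if $m<j\le N$, and of $p_+-p_-$ if $j\le m$. Put $k^N_j=0$ for $j>N$. Define $l_j^N$ in the same way from $q$. Since $\re p=0$ on the imaginary axis off the bands, for $j\le N$ we have
\be\label{k}
k_j^N=c_j\re\int_{\gamma_j}p_N'\,d\la,\qquad c_j\in\{1,2\},
\ee
and likewise for $l_j^N$. The path $\gamma_j\subset\C_+$ follows the prolongation of $\Gamma_j$ from $\la_j$ to the imaginary axis. If it arrives on a band, it continues along the right bank to the top. It does not depend on $N$.

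\begin{thm}\label{fg}
Let $\xi=(x+t)/4$ and $\eta=(x-t)/4$. Then
$$
u_N(x,t;\al):=u_N(\al+k^N\xi+l^N\eta)
$$
is a real finite-gap solution of \eqref{SG} with the curve $w^2=zP_N(z)$.
\end{thm}

\begin{proof}
By the choice of $k^N$ and $l^N$, the jumps of
$$
\Psi=Y(\la;\al+k^N\xi+l^N\eta)\,e^{-\ii(\xi p+\eta q)\s_3}
$$
do not depend on $\xi,\eta$. So $\Psi_\xi\Psi^{-1}$ and $\Psi_\eta\Psi^{-1}$ are rational in $\la$. From \eqref{defu} and \eqref{pq} we obtain
\be\label{Lax}
\Psi_\xi\Psi^{-1}=U=-\ii\la\s_3-\tfrac{\ii}{2}u_\xi\s_2,\qquad \Psi_\eta\Psi^{-1}=V=\ii\la^{-1}\Pi(0),
\ee
where $u=u_N$. Comparing the constant terms at $\infty$ and at $0$ gives
\be\label{grad}
u_\xi\s_2=2[Y^{(1)},\s_3],\qquad u_\eta\s_2=2\Pi'(0)=2[Y^{-1}Y'(0),\s_3].
\ee
The compatibility condition of \eqref{Lax} is $u_{\xi\eta}=4\sin u$, which is \eqref{SG}. The traceless polynomial $M=\sqrt{P_N(\la^2)}\,\Pi$ satisfies $M^2=P_N(\la^2)I$ and
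\be\label{M}
M_\xi=[U,M],\qquad M_\eta=[V,M].
\ee
The existence of a nonzero traceless polynomial solution of \eqref{M} is the definition of a finite-gap solution.
\end{proof}

Up to a constant conjugation, \eqref{M} is the linear system of \cite{K}, whose spectral parameter is $\la/4$. The identity $P_N=|M_3+\ii M_1|^2+M_2^2$ on $\R$ is the reality condition of that paper. Thus the $u_N$ are the solutions which are written there in theta functions.

\section{Estimates independent of the genus}

In this section the constants $c,C>0$ depend only on $\delta$. For $a\in\Lambda$ we use the local parameter $\tau$ given by
$$
\la=a+\tfrac14\delta(\im a)\,\tau^2 .
$$
The discs $|\tau|\le1$ are disjoint. We call $|\tau|<1/3$ the \emph{inner disc} of $a$. Let $X_N$ be $\C_+$ with the inner discs of the points of $\Lambda_N$ removed. Put
$$
\varrho_N(\la)=1+\frac{|\im\la|}{\dist(\la,\pm\Lambda_N)},\qquad \varrho=\sup_N\varrho_N .
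$$
Then $\varrho_N\le C$ on $X_N$.

\begin{lem}\label{Pi}
$\av{|\Pi(\la)|^2}\le C\varrho_N(\la)$.
\end{lem}

\begin{proof}
By reflection it suffices to consider $\C_+$. Let $S_\beta=\{0<\im\la\le\beta|\re\la|\}$. First take $\mu\in X_N\cap S_{1/2}$. By continuity we may assume $\mu\notin\Sigma_N$. Put $y=\im\mu$. We have $\tr\Pi(\bar\mu)\Pi(\mu)=|\Pi(\mu)|^2$ and $|\Pi(-\bar\mu)|=|\Pi(\mu)|$. So \eqref{w} gives
\be\label{low}
|w_\mu(\bar\mu)|\ge\left(\frac1{4y^2}-\frac1{4(\re\mu)^2}\right)\av{|\Pi(\mu)|^2}\ge\frac{3}{16y^2}\av{|\Pi(\mu)|^2}.
\ee

Put $w^\sharp(\la)=\overline{w_\mu(\bar\la)}$. The functions $w_\mu+w^\sharp$ and $\ii(w_\mu-w^\sharp)$ are admissible. Let $h$ be the harmonic function which Lemma \ref{prim} attaches to either of them. It has four singular points on $\mathcal R_+$, over $\mu$ and $-\bar\mu$. The singular parts have the form $\im\big(A/(\la-\la_0)\big)$ with $|A|=2$. Multiply them by radial cut-off functions, supported in discs of radius $cy$ free of branch points, and call the sum $h_0$.

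The function $h_1=h-h_0$ is smooth and vanishes on $\partial\mathcal R_+$. Its Laplacian is supported in the four discs, is bounded by $Cy^{-3}$, and has zero integral over each disc. Green's formula and the Poincar\'e inequality in the discs give
$$
\int_{\mathcal R_+}|\nabla h_1|^2=-\int h_1\Delta h_1\le\frac Cy\left(\int_{\mathcal R_+}|\nabla h_1|^2\right)^{1/2}.
$$
As $h_1$ is harmonic within distance $cy$ of $\mu$, we get $|\nabla h_1(\mu)|\le Cy^{-2}$. This bounds the regular parts of both admissible functions at $\mu$. Hence $|w^\sharp(\mu)|\le Cy^{-2}$, and \eqref{low} gives $\av{|\Pi(\mu)|^2}\le C$.

In an inner disc the function $|\la-a|\av{|\Pi|^2}$ is bounded and subharmonic. The maximum principle now proves the lemma in $S_{1/4}$.

For the remaining sector, let $B$ be the Blaschke product with the zeros $\Lambda_N\setminus S_{1/8}$. The function $|B|\av{|\Pi|^2}$ is bounded and subharmonic in $\C_+\setminus S_{1/4}$. It is at most $C$ on the boundary, hence also inside. By \eqref{sep}, each dyadic annulus contains at most $C$ zeros of $B$. A zero $a$ with $|a/\la|\notin[1/2,2]$ contributes at most $C\min(|a/\la|,|\la/a|)$ to $-\log|B(\la)|$. Therefore $|B|\ge c/\varrho_N$ in this sector.
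\end{proof}

The matrix $\Pi$ controls the product of the lengths of the columns $Y_1,Y_2$ of $Y$, since
\be\label{cols}
|\Pi|^2+2=4|Y_1|^2|Y_2|^2 .
\ee
The columns are exchanged around each branch point, and this allows us to bound them separately.

\begin{thm}\label{Y4}
$\av{|Y(\la)|^4}\le C\varrho_N(\la)$.
\end{thm}

\begin{proof}
Let $A=\sup_{X_N}\av{|Y|^4}$, which is finite. Continue $Y$ analytically around $a\in\Lambda_N$. By the proof of Lemma \ref{exist}, $f(\tau)=\tau^{1/2}Y_1$ is holomorphic for $|\tau|\le1$, and $|f(-\tau)|=|\tau|^{1/2}|Y_2|$.

If $|\tau|=1/3$, the Poisson kernel at $\tau$ is at least $1/2$. So the harmonic measure at $\tau$ is the mean of the uniform measure $m_0$ on the unit circle and another probability measure $m_1$. By subharmonicity,
$$
\log|f(\tau)|^4\le\frac12\int\log\big(|f(\zeta)|^2|f(-\zeta)|^2\big)\,dm_0+\frac12\int\log|f(\zeta)|^4\,dm_1 .
$$
Exponentiate, and apply the inequalities of Jensen and Cauchy--Schwarz. By \eqref{cols} and Lemma \ref{Pi}, we get $\av{|Y|^4}\le CA^{1/2}$ on the boundary of each inner disc.

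The function $\av{|Y|^4}$ is subharmonic in $X_N$ and equals $4$ on $\R\cup\{\infty\}$. Hence $A\le\max(4,CA^{1/2})$, that is, $A\le C$. In the inner discs we apply the maximum principle to $|\la-a|\av{|Y|^4}$.
\end{proof}

\begin{cor}\label{der}
For $j\le N$,
$$
\|D_j(\la)\|\le\frac{C\theta_jr_j}{\dist(\la,\pm\Gamma_j)},\qquad \|\partial_ju_N\|\le C\theta_j,
$$
$$
\|\partial_j(u_N)_\xi\|\le C\theta_jr_j,\qquad\|\partial_j(u_N)_\eta\|\le C\theta_j/r_j .
$$
\end{cor}

\begin{proof}
Divide $\Gamma_j$ into pieces whose length and distance from $\R$ are comparable to $\ell=2^{-n}\theta_jr_j$, $n\ge0$. Each piece meets at most $C$ inner discs or their reflections, so the integral of $\varrho^{1/2}$ over it is at most $C\ell$. Thus $\int_{\Gamma_j}\|\Pi\|\,|ds|\le C\theta_jr_j$. Now use \eqref{D}, \eqref{Y1} and \eqref{grad}.
\end{proof}

\section{The limiting Riemann--Hilbert problem}

In this section we assume \eqref{l2}. The Poincar\'e inequality on $\Omega$ reads
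\be\label{Poin}
\|f-f_{[n]}\|^2\le4\sum_{j>n}\|\partial_jf\|^2,\qquad n\ge0,
\ee
where $f_{[n]}$ is the mean of $f$ over the variables $\al_j$, $j>n$. With Rellich's theorem it gives a compactness criterion: \emph{a bounded sequence $f_N$ with $\sum_j\sup_N\|\partial_jf_N\|^2<\infty$ is relatively compact in $L^2(\Omega)$.}

Fix $\la\in\C_+\setminus\Sigma$ and let $f_N=Y_N(\la)/|Y_N(\la)|$. Then $|\partial_jf_N|\le2|D_j(\la)|$ and $\dist(\la,\pm\Gamma_j)\ge c(\la)r_j$, so the criterion applies. Since $Y_N=f_N/\sqrt{\det f_N}$ is bounded in $L^4(\Omega)$, the sequence $Y_N(\la)$ is relatively compact in $L^2(\Omega)$ as well.

By a diagonal argument and Vitali's theorem, every subsequence of $Y_N$ has a further subsequence which converges locally uniformly in $\C_+\setminus\Sigma$, in mean square and for almost every $\al$. The same holds for the analytic continuations across $\Sigma$, and for $\tau^{1/2}Y_N$ near the branch points. We call the limit a \emph{limit solution}. In $\C_+$ it has the jumps and the local growth of \eqref{RH}. It is unimodular and satisfies $\av{|Y|^4}\le C\varrho$.

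The arcs may accumulate on $\R$, and then we have no boundary values of a limit solution there. So Liouville's theorem does not give uniqueness directly.

\begin{thm}\label{uniq}
Any two limit solutions $Y$, $\hat Y$ coincide up to a sign.
\end{thm}

\begin{proof}
The matrix $F=\hat YY^{-1}$ is holomorphic in $\C_+$. We have $\|F(\la)\|\le C$ outside the inner discs by Theorem \ref{Y4}, and inside them by subharmonicity. A bounded holomorphic function with values in a Hilbert space has nontangential limits in norm at almost every real point $b$. We show that these limits $F(b)$ are unitary. Call $b$ a \emph{conical point} if it is a limit of points $a\in\Lambda$ with $|\re a-b|<\im a$.

\emph{Step 1: points which are not conical.} Here we use the harmonic measure argument of \cite{BSZ}. For $\varepsilon>0$ let $Z$ be the set of $b\in[-1/\varepsilon,1/\varepsilon]$ such that no $a\in\Lambda$ satisfies $|\re a-b|<\im a<\varepsilon$. These sets exhaust the non-conical points. Let $\omega$ be the harmonic measure of $\R\setminus Z$ in $\C_+$.

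For $a\in\Lambda$ we have $\omega(a)\ge1/2$ if $\im a<\varepsilon$, and $\omega(a)\ge c_\varepsilon$ otherwise. Harnack's inequality and the maximum principle give
$$
\av{|Y_N|^2-2}\le C_\varepsilon\,\omega\qquad\text{on }X_N .
$$
This passes to $Y$ and $\hat Y$. For almost every $b\in Z$ we have $\omega(b+\ii y)\to0$ as $y\to0$, and $b+\ii y$ lies outside the inner discs for small $y$. A unimodular matrix with singular values $s^{\pm1}$ has $|Y|^2-2=(s-1/s)^2$. So $Y(b+\ii y)$ and $\hat Y(b+\ii y)$ approach $SU(2)$ in probability, and $F(b)\in SU(2)$ almost surely.

\emph{Step 2: change of one phase.} Let $T$ be a shift of $\al_j$ alone, and put $K_N=Y_N(T\al)Y_N(\al)^{-1}$. This matrix is holomorphic off $\pm\Gamma_j$. It satisfies $K_N(\infty)=I$, $K_N(\bar\la)^*=K_N(\la)^{-1}$ and $\|K_N\|^2\le C\varrho$. By \eqref{sep}, the mean of $\varrho$ over a disc with centre $\la$ and radius at least $\varepsilon|\im\la|$ is at most $C_\varepsilon$. So subharmonicity gives
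\be\label{Kb}
\|K_N(\la)\|\le C_\varepsilon\qquad\text{if }\dist(\la,\pm\Gamma_j)\ge\varepsilon\im\la_j .
\ee
By Vitali's theorem in $L^1(\Omega)$, the $K_N$ converge off $\pm\Gamma_j$ along the subsequences which define $Y$ and $\hat Y$. The limits $K$ and $\hat K$ have all the properties just listed, and
\be\label{FK}
F(\la;T\al)\,K(\la)=\hat K(\la)\,F(\la;\al),\qquad\la\in\C_+ .
\ee

If $j>m$ and the shift is by $\pi/2$, we write $T_j$, $K_j$, $\hat K_j$. In this case $K_{j,+}=\ii K_{j,-}\Pi_-$ on $\Gamma_j$. In the local parameter at $\la_j$ the matrix $\tau K_j$ is holomorphic, and the two boundary values correspond to $\pm\tau$. Hence
\be\label{G}
\big(K_j(\tau)^{-1}K_j(-\tau)\big)^2=-I .
\ee

\emph{Step 3: conical points.} Since $F(-\bar\la)=\overline{F(\la)}$, it suffices to consider a conical point $b>0$ at which $F(b)$ exists. Let $\la_j\to b$ within the cone along a sequence of indices $j$. Substitute $\la=\re\la_j+\zeta\im\la_j$. In the $\zeta$-plane the arc $-\Gamma_j$ goes to infinity, and $\Gamma_j$ tends to the broken line $\Gamma$ through $-\ii,-\kappa,\ii$.

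Both $F(\la;\al)$ and $F(\la;T_j\al)$ tend to $F_0=F(b;\al)$ in $L^2(\Omega)$, locally uniformly in $\zeta\in\C_+$. For the second we use that $\|f\circ T_j-f\|\to0$ for every fixed $f\in L^2$. After passing to a subsequence, this convergence holds almost surely.

Consider the suprema of $|K_j|$ and $|\hat K_j|$ over a compact subset of $\C\setminus\Gamma$, and of $|\tau K_j|$ over $|\tau|\le1/2$. By \eqref{Kb}, Theorem \ref{Y4} and subharmonicity, their means are bounded for large $j$. Apply Fatou's lemma to a weighted sum of these suprema over an exhausting sequence of compact sets. For almost every $\al$ we obtain a subsequence along which all of them are bounded.

Fix such an $\al$. By Montel's theorem we may assume that $K_j\to L$ and $\hat K_j\to\hat L$ on $\C\setminus\Gamma$. We may also assume that $K_j(\tau)$ converges for $0<|\tau|<1/2$, to an analytic continuation $L(\tau)$ of $L$.

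By \eqref{FK}, $\hat L=F_0LF_0^{-1}$ in the upper half plane, and so in the whole connected set $\C\setminus\Gamma$. The reflection symmetry of $L$ and $\hat L$ turns this into $\hat L=(F_0^*)^{-1}LF_0^*$. Thus $H=F_0^*F_0$ commutes with $L$, and hence with $G(\tau)=L(\tau)^{-1}L(-\tau)$. By \eqref{G} we have $G^2=-I$, so
$$
G(-\tau)=G(\tau)^{-1}=-G(\tau).
$$
If $H$ were not scalar, $G$ would be diagonal in the eigenbasis of $H$, with entries $\pm\ii$. It would then be constant, which is impossible. So $H=I$.

\emph{Step 4: conclusion.} For $\im\la<0$ define $F(\la)$ as the adjugate of $F(\bar\la)^*$. By Steps 1 and 3 the boundary values from the two half planes agree almost everywhere. So $F$ is a bounded entire function with values in $L^2(\Omega)$, and it does not depend on $\la$.

Letting $\la\to\infty$ in \eqref{FK}, we see that $F$ is invariant under all shifts of each phase. Hence it does not depend on $\al$ either. By \eqref{sym} this constant element of $SU(2)$ is real and commutes with $\s_1$. So it is $\pm I$.
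\end{proof}

\begin{cor}\label{conv}
The limits $k_j=\lim k_j^N$ and $l_j=\lim l_j^N$ exist, and $p_N$ converges on $\C_+\setminus\Sigma$. For large $N$ the vector $\nu^N$ equals a fixed vector $\nu$ with finitely many nonzero entries. The functions $v_N$ converge in $L^2(\mathbb T^\infty)$.
\end{cor}

\begin{proof}
All limit solutions give the same $\Pi$. So the full sequence of matrices $\Pi$ converges in $L^1(\Omega)$ at each point of $\C_+\setminus\Lambda$, boundary values on $\Sigma$ included. The majorant $C\varrho^{1/2}$ allows us to pass to the limit in \eqref{k} and \eqref{D}. This gives the limits of $k^N_j$, $l^N_j$ and $p_N$, and shows that each $\partial_ju_N$ converges in $L^1(\Omega)$.

The integers $\nu_j^N=\av{\partial_ju_N}$ therefore stabilize, and they vanish when $C\theta_j<1$. The functions $v_N$ are odd, so they have zero mean, and their other Fourier coefficients converge. They form a relatively compact set by \eqref{Poin} and Corollary \ref{der}. Hence they converge.
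\end{proof}

\section{The convergence criterion}

We now drop the assumption \eqref{l2}. Put $g_N=|\im p_N|$ and $y=\im\la$. By Lemma \ref{prim}, $g_N$ is continuous and subharmonic in $\C_+$, and it vanishes on $\R\cup\Lambda_N$. By \eqref{pq} and the maximum principle, $g_N\le y$. The same is true of $\tilde g_N(\la)=|\im q_N(-1/\la)|$, with $-1/\Lambda_N$ in place of $\Lambda_N$. Both families are locally equicontinuous by Lemma \ref{Pi}.

\begin{lem}\label{deg}
Suppose that along a subsequence $g_N\to0$ or $\tilde g_N\to0$ in $\C_+$. Then $e^{\ii u_N}$ does not converge in probability along this subsequence.
\end{lem}

\begin{proof}
Let $g_N\to0$; the other case is symmetric. Then $p_N'\to0$ off $\Lambda$. By \eqref{k} and Lemma \ref{Pi}, $k_j^N\to0$ for each $j$, while $l_j^N$ stays bounded. The Poisson inequality in a half disc gives
\be\label{cos}
|\av{\cos u_N}|=\lim_{y\to0}\frac{g_N(\ii y)}y\le C\int_0^\pi g_N(e^{\ii\phi})\,d\phi\to0 .
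\ee

By Theorem \ref{fg}, the Fourier coefficient of $4\sin u_N$ with index $n$ equals
$$
-(n\cdot k^N)(n\cdot l^N)\,\hat v_N(n).
$$
If $n_j\ne0$, then $|\hat v_N(n)|\le\|\partial_ju_N\|\le C\theta_j$. So $\sin u_N\to0$ weakly.

Suppose that $e^{\ii u_N}\to\chi$ in probability. Then $\chi$ takes only the values $\pm1$. By Corollary \ref{der} it has a weak derivative in $L^2$ with respect to each $\al_j$. So it does not depend on any $\al_j$, and it is a constant $\pm1$. This contradicts \eqref{cos}.
\end{proof}

We need the theorem of A.~Beurling \cite{B} and B.~Dahlberg \cite{Dah} on minimally thin sets. \emph{If $f\ge0$ is superharmonic in $\C_+$ and $\inf f/y=0$, then the integral of $(1+|\la|)^{-2}$ over the set $\{f\ge y\}$, with respect to area, is finite.}

\begin{lem}\label{thin}
If $\sum\theta_j^2=\infty$, then $g_N\to0$ or $\tilde g_N\to0$.
\end{lem}

\begin{proof}
Suppose that the sum over $r_j\ge1$ diverges. Let $g$ be a locally uniform limit of a subsequence of $g_N$, and assume that $\beta=\sup g/y>0$. Near $a\in\Lambda$, $g$ is the modulus of a harmonic function of $\tau$, $|\tau|<1$. This function vanishes at $0$ and is bounded by $\frac54\beta\im a$. By the Schwarz lemma, $g\le\beta y/2$ for $|\tau|\le1/10$.

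The function $f=2(y-g/\beta)$ satisfies the hypotheses of the Beurling--Dahlberg theorem, and $f\ge y$ on all these discs. The disc around $\la_j$, $r_j\ge1$, contributes at least $c\theta_j^2$ to the integral. This is a contradiction, so $g=0$.

If the sum over $r_j<1$ diverges, the same argument applies to $\tilde g_N$, since $\la\mapsto-1/\la$ is a hyperbolic isometry.
\end{proof}

\begin{thm}\label{main}
Let the branch points satisfy \eqref{sep}.

\smallskip
\noindent{\rm(A)} If $\sum(\arg E_j)^2=\infty$, then no subsequence of $e^{\ii u_N}$ converges in probability.

\smallskip
\noindent{\rm(B)} If $\sum(\arg E_j)^2<\infty$, then the finite-gap solutions $u_N(x,t;\al)$ converge in $L^2(\Omega)$, locally uniformly in $(x,t)\in\R^2$, to
\be\label{u}
u(x,t;\al)=\nu\cdot(\al+k\xi+l\eta)+v(\al+k\xi+l\eta).
\ee
Here $v\in L^2(\mathbb T^\infty)$ is real, $k,l$ are real sequences, and $\nu$ is an integer vector with finitely many nonzero entries. For almost every $\al$ the following hold.
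\begin{enumerate}[\rm(i)]
\item The function $u$ belongs to $L^2_{\rm loc}(\R^2)$ and solves \eqref{SG} in the sense of distributions. The second term of \eqref{u} is Besicovitch ($B^2$) almost periodic on $\R^2$.
\item The solution $u$ is not finite-gap.
\item If $\sum(\arg E_j)^2(|E_j|+|E_j|^{-1})<\infty$, then $u\in H^1_{\rm loc}(\R^2)$.
\item If $|E_j|$ and $|E_j|^{-1}$ are bounded, then $u\in C^\infty(\R^2)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (A) follows from Lemmas \ref{deg} and \ref{thin}. The convergence in (B) follows from Corollary \ref{conv} and the continuity of translations in $L^2(\mathbb T^\infty)$.

(i) We pass to the limit in the weak form of \eqref{SG}, using a countable dense set of test functions. Next choose trigonometric polynomials $Q_n$ on $\mathbb T^\infty$ with $\sum\|v-Q_n\|^2<\infty$. By the ergodic theorem, $|v-Q_n|^2(\al+k\xi+l\eta)$ has a mean value over $\R^2$ for almost every $\al$. The average of this mean value over $\al$ is $\|v-Q_n\|^2$. So the mean values tend to zero almost surely.

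(ii) Let $Y$ be a limit solution and $p=\lim p_N$. By Lemma \ref{deg}, $\im p\not\equiv0$. Choose a countable set $S$ which is dense in a disc where $\im p\neq0$. For $\la\in S$ put $\Psi=Y(\la;\al+k\xi+l\eta)e^{-\ii\xi p\s_3}$ and $\Phi=e^{\ii u\s_2/2}\Psi$. In the form
$$
\Phi_\xi=-\ii\la\,e^{\ii u\s_2/2}\s_3e^{-\ii u\s_2/2}\,\Phi ,
$$
the first equation \eqref{Lax} passes to the limit. So for almost all $\al$ and $\eta$ it holds in $\xi$ for every $\la\in S$. By the ergodic theorem we may also assume that $|Y|^2$ has a finite mean value in $\xi$.

Suppose that $u$ is finite-gap, and let $M\ne0$ be a traceless polynomial solution of \eqref{M}. Then $\Psi^{-1}M\Psi$ does not depend on $\xi$. So the off-diagonal entries of $Y^{-1}MY$ are multiples of $e^{\mp2\ii\xi p}$. But $M$ is bounded in $\xi$, because $|M(\la)|$ is conserved for real $\la$. Hence these entries vanish, and $[M,\Pi]=0$ on $S$.

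By analytic continuation, at almost every $(\xi,\eta)$ we have $M=f\Pi$, where $f$ is scalar and $f^2=-\det M$ is a nonzero polynomial. Since $\Pi$ changes sign around each point of $\Lambda$, so does $f$. Thus $\det M$ has infinitely many zeros, which is impossible.

(iii) The means of $(u_N)_\xi$ and $(u_N)_\eta$ are $\nu^N\cdot k^N$ and $\nu^N\cdot l^N$, which are bounded. Their variances are bounded by \eqref{Poin} and Corollary \ref{der}. So $u_\xi$ and $u_\eta$ belong to $L^2(\Omega\times Q)$ for every square $Q\subset\R^2$.

(iv) Choose $R$ such that $\Sigma$ lies in $2/R<|\la|<R/2$. Let $A_N(\xi,\eta)$ be the maximum of $|\Pi|$ on the circles $|\la|=R^{\pm1}$, for the solution $u_N$. By Lemma \ref{Pi} and subharmonicity, $\av{A_N(0,0)}$ is bounded.

The matrix $\Pi$ satisfies \eqref{M}. The term of $U$ containing $u_\xi$ is anti-Hermitian and does not change $|\Pi|$. Hence
$$
A_N(\xi,\eta)\le e^{2R(|\xi|+|\eta|)}A_N(0,0).
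$$
By \eqref{grad} and \eqref{M}, every derivative of $u_N$ of positive order is a fixed polynomial in the Taylor coefficients of $\Pi$ at $0$ and $\infty$. Take a subsequence which converges in $L^2_{\rm loc}(\R^2)$ almost surely. By Fatou's lemma, for almost every $\al$ it has a further subsequence with $A_N(0,0)$ bounded. Along it all derivatives of $u_N$ are locally bounded, so $u$ is smooth.
\end{proof}

\begin{rem}
In case (iv), condition \eqref{l2} follows from \eqref{sep}, because the disjoint discs around the points $\la_j$ have finite total area. So every separated sequence of our type lying in an annulus, for instance \eqref{ex}, gives smooth global solutions of infinite genus.
\end{rem}

\begin{rem}
The separation condition enters the proofs of both (A) and (B). We do not know whether (B) holds without it. The theorem makes no assertion about an exceptional set of phases of measure zero.
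\end{rem}

\end{document}
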